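\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{High-Field Transition of the Ferromagnetically Stacked Triangular XY Antiferromagnet: A Rigorous Finite-Size Scaling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition from the paramagnet to the high-field phase of the nearest-neighbor stacked triangular XY antiferromagnet is studied at low temperature $T$. It is proved that the long-wavelength modes of the order parameter have the same joint distribution as those of an unfrustrated $O(2)$ ferromagnet, up to an error $O(T^c)$ in total variation, for some $c>0$. This holds for lattice sizes up to $L=T^{-1-c}$, beyond the length $1/T$ at which perturbation theory fails. At fixed $LT$ the modes converge, with all their moments, to the $O(2)$-symmetric $\Phi^4_3$ field, and the 3-state Potts component drops out. The critical window is located to order $T^2\ln T$. These results establish, in the low-temperature scaling regime, the XY behavior proposed by Plumer, Mailhot, and Caill\'e.
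\end{abstract}
\maketitle

\section{Introduction}

Simulations of frustrated magnets do not easily distinguish a continuous transition from a weakly first-order one, especially when symmetry allows a cubic invariant. An example is the XY antiferromagnet on ferromagnetically stacked triangular layers in an in-plane field,
\begin{equation}
{\cal H}=\sum_x\Big[\sum_{i=1}^3\cos(\theta_x-\theta_{x+b_i})-J\cos(\theta_x-\theta_{x+b_z})-H\cos\theta_x\Big].
\label{H}
\end{equation}
Here $\theta_x\in(-\pi,\pi]$ is measured from the field direction, the intraplane coupling is unity, and $J>0$ is the interplane coupling. The sites are $x\in(\mathbb Z/L\mathbb Z)^3$, with $L$ a multiple of 3. The bond vectors are $b_1=(1,0,0)$, $b_2=(0,1,0)$, $b_3=-b_1-b_2$, and $b_z=(0,0,1)$.

Plumer, Mailhot, and Caill\'e \cite{pmc,pmc0} found three ordered phases in this model, similar to those of a single layer \cite{layer}. Their boundary $1$--$9$ separates the paramagnet from the high-field phase and ends at $H=9$, $T=0$. Both a transverse component and a longitudinal 3-state Potts component order there. The Monte Carlo data of Ref.~\cite{pmc}, for $L\le33$, were consistent with XY exponents. That work also raised the possibility that fluctuations make the cubic Potts term relevant. Renormalization-group arguments favor XY behavior, since the leading anisotropy is sixfold \cite{six}, but we know of no proof.

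The closest rigorous results concern convergence to the $\Phi^4_3$ theory. They cover stochastic evolution equations and the dynamics of long-range Ising models \cite{dyn}, Gibbs measures of frequency-truncated fields with polynomial potentials \cite{static}, and the Bose gas \cite{nzz}. The model (\ref{H}) has compact spins, frustrated short-range couplings, and two soft wave vectors, and is not covered by them. We prove convergence for this model. We also obtain a quantitative comparison with a ferromagnet which remains valid as the rescaled volume diverges.

The proof uses the flow equation of Polchinski \cite{pol} and a change of measure along the flow, as in Ref.~\cite{girs}. The idea of controlling large fields by a maximum principle, in combination with a truncated flow, comes from work on stochastic quantization \cite{mw,dgr}. Here it is applied directly to the Gibbs distribution. We first use mean-field theory to identify the appropriate ferromagnet and to state the result.

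\section{Mean-Field Theory}

Put $\delta=H-9$. The quadratic part of (\ref{H}) has the spectrum $\delta+\omega(k)$, where
\begin{equation}
\omega(k)=3+2\sum_{i=1}^3\cos k\cdot b_i+2J(1-\cos k_z).
\end{equation}
The in-plane part equals $|1+e^{ik_1}+e^{i(k_1+k_2)}|^2$. Thus $\omega\ge0$, with zeros only at $\pm Q$, where $Q=(2\pi/3,2\pi/3,0)$. Near these points
\begin{equation}
\omega(\pm Q+q)=\omega_0(q)+O(|q|^3),\qquad \omega_0(q)=q_1^2+q_1q_2+q_2^2+Jq_z^2 .
\end{equation}
For $\theta_x=\Psi e^{iQ\cdot x}+{\rm c.c.}$ with constant $\Psi$, the energy per site is, up to a constant,
\begin{equation}
\delta|\Psi|^2+\tfrac92|\Psi|^4+O(|\Psi|^6).
\end{equation}
The Potts variable is the Fourier component of $\cos\theta_x$ at $Q$, which is $-\frac12\bar\Psi^2$ to leading order. The first term that depends on the phase of $\Psi$ is ${\rm Re}\,\Psi^6$.

This suggests comparing (\ref{H}), called model AF, with the $O(2)$ ferromagnet
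\begin{equation}
{\cal H}_F=\sum_x\Big[\tfrac14\sum_{i=1}^3|\theta_x-\theta_{x+b_i}|^2+\tfrac J2|\theta_x-\theta_{x+b_z}|^2+\tfrac\delta2|\theta_x|^2+\tfrac98|\theta_x|^4\Big],
\qquad\theta_x\in\mathbb R^2,
\end{equation}
called model F. Its spectrum at $\delta=0$, also denoted by $\omega$, vanishes only at $k=0$ and has the same leading form $\omega_0$.

Let $e_\pm(x)=e^{\pm iQ\cdot x}$ in model AF, and $e_\pm=(1,\mp i)/\sqrt2$ in model F. Put $\ell=LT$ and $|q|_*=\omega_0(q)^{1/2}$. The rescaled modes of either model are
\begin{equation}
\psi(q)=\frac1{TL^3}\sum_x e_-(x)\cdot\theta_x\,e^{-iTq\cdot x},\qquad q\in(2\pi/\ell)\mathbb Z^3 .
\end{equation}
The transverse and Potts order parameters of model AF are
\begin{equation}
M_t(q)=L^{-3}\sum_x\sin\theta_x\,e^{-i(Q+Tq)\cdot x},\qquad M_P=L^{-3}\sum_x\cos\theta_x\,e^{-iQ\cdot x}.
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Fix $J>0$ and $\rho\ge1$. There are a number $c>0$ and, for each model, a function $\delta_c(T)$ independent of $L$, such that the following hold for small $T$ whenever
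\[
\delta=\delta_c(T)+rT^2,\qquad |r|\le\rho,\qquad \rho^{-1}\le\ell\le T^{-c}.
\]

(i) In model AF the window is centered at
\begin{equation}
H_c=9+\delta_c=9-aT+\frac{27}{2\pi^2J}\,T^2\ln\frac1T+O(T^2),\qquad
a=\frac32\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{3-2\sum_{i}\cos k\cdot b_i}{\omega(k)} .
\label{Hc}
\end{equation}

(ii) At equal $T$, $L$, and $r$, the joint laws of $\{\psi(q):|q|_*\le T^{-c}\}$ in the two models differ by $O(T^c)$ in total variation.

(iii) Except with a probability smaller than any power of $T$, one has $|M_t(q)-T\psi(q)|\le CT^{6/5}$ for all $q$, and $|M_P|\le CT^{4/3}$.

(iv) Let $L\to\infty$ with $\ell$ and $r$ fixed. Every finite family of modes $\psi(q)$ converges in total variation, to the same limit in both models. The variables $M_t(q)/T$ converge to this limit in law and with all moments.}
\medskip

After rescaling, model F is the usual nearest-neighbor lattice approximation \cite{lattice} to the field theory with action
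\[
\int\big[\bar\Psi\,\omega_0(-i\nabla)\Psi+(r+\hbox{counterterms})|\Psi|^2+\tfrac92|\Psi|^4\big]
\]
on a torus of side $\ell$. Its limit is what we mean by the $O(2)$ $\Phi^4_3$ measure. The existence of this limit is not assumed below.

\section{Finite-Size Scaling}

The two models are treated together. The short wavelengths are integrated out in perturbation theory to a high but finite order (Secs.~A and B). We then prove that the true distribution stays where this expansion is accurate (Secs.~C and D). The remaining long wavelengths are compared without any expansion (Sec.~E).

Set $y=Tx$, $u(y)=\theta_x/T=\sum_k\hat u(k)e^{ik\cdot y}$, and $\int dy=T^3\sum_x$. Then
\begin{equation}
{\cal H}/T={\rm const}+\tfrac12\langle u,Au\rangle+U(u),\qquad A(k)=\omega(Tk)/T^2 .
\end{equation}
In model AF we put $U=+\infty$ outside the allowed range of angles. The zeros of $A$ will be called valleys. Choose a smooth even periodic function $\varpi$ which equals the translate of $\omega_0$ near each zero of $\omega$ and is positive elsewhere. Put $|k|_*=\varpi(Tk)^{1/2}/T$, so that $A\asymp|k|_*^2$.

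Fix a smooth nonincreasing function $\chi$ equal to 1 on $[0,1]$, positive on $[0,2)$, and zero beyond. Define
\begin{equation}
\chi_\Lambda(k)=\chi(|k|_*/\Lambda),\qquad C_\Lambda=\chi_\Lambda/A,\qquad \dot C_\Lambda=\partial_\Lambda C_\Lambda,\qquad \Lambda_0=\max_k|k|_*\asymp1/T .
\end{equation}
The function $\dot C_\Lambda\ge0$ is supported in $\Lambda\le|k|_*\le2\Lambda$, and $|\partial^\alpha\dot C_\Lambda|\le C_\alpha\Lambda^{-3-|\alpha|}$.

Throughout, $\|\cdot\|$ is the supremum norm and $\kappa\ge1$ is an arbitrary fixed integer. Constants may depend on $J$, $\rho$, and $\kappa$, but not on $T$, $L$, or $\Lambda$. We write $f\lesssim g$ for $f\le C(\ln2\Lambda)^Cg$. Three elementary facts will be used.

(a) Suppose that a function of several momenta is supported where all $|k_i|_*\le C\Lambda$, and that its derivatives are bounded by $C_\alpha B\Lambda^{-|\alpha|}$. Integration by parts shows that its position-space kernel has $L^1$ norm at most $CB$. Periodization does not increase this norm. In particular, $\|\chi_\Lambda f\|\le C\|f\|$.

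(b) A real field with spectrum in $|k|_*\le c_0/T$, with $c_0$ small, has the form $\phi=\Psi e_++{\rm c.c.}$ Its amplitude $\Psi$ is a trigonometric polynomial on the continuous torus. A smooth cutoff around a valley recovers $\Psi$ from $\phi$, so $\frac12\|\phi\|\le\|\Psi\|\le C\|\phi\|$.

(c) Let $\ell\le\Lambda$. Suppose that a random field $f$ has spectrum in $|k|_*\le C\Lambda$ and that ${\mathbb E}|f(y)|^m\le C_m\sigma^m$ for all $y$ and $m$. Then $\|f\|\le\sigma\Lambda^{1/10}$ except with probability $O(\Lambda^{-\kappa})$. Indeed, Bernstein's inequality gives $\|f\|\le C\Lambda^{3/m}\|f\|_{L^m}$, so the exceptional probability is $O(\Lambda^{6-m/10})$. For a martingale, Doob's inequality extends the bound to the running maximum.

\subsection{$\Lambda=1$: The Critical Field}

Write $\delta=\delta_1T+\delta_2T^2$. The Taylor series of $U$ has only even degrees $n$. Its terms carry the prefactors $T^{n-4}$ (for $n\ge4$), $\delta_1T^{n-3}$, and $\delta_2T^{n-2}$. Assign to them the orders $j=n/2-1$, $n/2$, and $n/2+1$, respectively. In each case the power of $T$ is $T^{-d}$, where
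\begin{equation}
d=d(j,n)=3-j-n/2 .
\end{equation}
The remaining factor in each vertex is a trigonometric polynomial in the variables $Tk_i$.

Let $j_*=10(\kappa+8)$, and define
\begin{equation}
V_\Lambda(\phi)=\sum_{j=1}^{j_*}\ \sum_{n=2,4,\dots,2j+2}\ell^3\sum_{k_1+\dots+k_n=0}V_{j,n}(k;\Lambda)\,\hat\phi(k_1)\cdots\hat\phi(k_n).
\end{equation}
Momentum is conserved modulo the reciprocal lattice. The vertices are symmetric, and are tensors in model F. They equal the Taylor coefficients of $U$ at $\Lambda_0$, and for $1\le\Lambda\le\Lambda_0$ they solve
\begin{equation}
\partial_\Lambda V_{j,n}(k)=-\binom{n+2}2\int_p\dot C_\Lambda(p)V_{j,n+2}(k,p,-p)
+\frac12\!\!\sum_{\substack{j'+j''=j\\ n'+n''=n+2}}\!\! n'n''\,{\rm Sym}\big[V_{j',n'}(k',-p)\dot C_\Lambda(p)V_{j'',n''}(k'',p)\big].
\label{flow}
\end{equation}
Here $\int_p=\int d^3p/(2\pi)^3$ over the rescaled Brillouin zone, so the vertices do not depend on $L$. In the last term $p$ is the sum of the momenta $k'$. The system is solved successively in order of increasing $j$ and, for each $j$, decreasing $n$. Its solution is the cumulant expansion of $U$ with propagator $C_{\Lambda_0}-C_\Lambda$.

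The quartic vertex $w=V_{1,4}$ does not flow. In model AF,
\begin{equation}
w=\frac1{24}\Big[\sum_{i=1}^3\prod_{m=1}^4(1-e^{iTk_m\cdot b_i})-J\prod_{m=1}^4(1-e^{iTk_m\cdot b_z})-9\Big].
\end{equation}
In both models its value on the waves $(e_+,e_+,e_-,e_-)$ is $3/4$. Combinations of four waves with unequal numbers of $e_+$ and $e_-$ do not contribute. In model AF this is because $2Q$ and $4Q$ are not reciprocal lattice vectors.

The first-order quadratic vertex is
\begin{equation}
V_{1,2}(k)=\Sigma(k)-6\int_pC_\Lambda(p)\,w(k,-k,p,-p),\qquad
\Sigma(k)=\frac{\delta_1}{2T}+6\int_p\frac{w(k,-k,p,-p)}{A(p)} .
\label{V12}
\end{equation}
Choose $\delta_1$ so that $\Sigma$ vanishes at the valleys. In model F this makes $\Sigma\equiv0$. In model AF one has $6w=\frac34(3-2\sum_i\cos Tp\cdot b_i)$ at $k=Q/T$, and therefore $\delta_1=-a$. By lattice symmetry, $T\Sigma$ is a fixed linear combination of $1$, $\sum_i\cos Tk\cdot b_i$, and $\cos Tk_z$. These functions are stationary at the valleys, so
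\begin{equation}
|\Sigma|\le CT|k|_*^2,\qquad|\nabla\Sigma|\le CT|k|_*,\qquad|\partial^\alpha\Sigma|\le C_\alpha T^{|\alpha|-1}.
\label{Sigma}
\end{equation}

The parameter $\delta_2$ enters $V_{2,2}$ only through the additive constant $\delta_2/2$. Fix it by the condition
\begin{equation}
V_{2,2}=r/2\qquad\hbox{at the valleys, for }\Lambda=1 .
\label{ren}
\end{equation}
Then $\delta_2-r$ is independent of $r$, and this defines $\delta_c(T)$.

To evaluate it, put $D=(1-\chi_1)/A$ and note that $\int_pD=O(1/T)$. There are four further kinds of contribution to $V_{2,2}$ at a valley.
\begin{enumerate}
\item Self-contractions of the bare second-order vertices are of size $T^2(\int_pD)^2+T\int_pD=O(1)$.
\item The tadpole with an insertion of $V_{1,2}$ is at most $C\int_pD^2(1+T|p|_*^2)=O(1)$, by (\ref{V12}) and (\ref{Sigma}).
\item The one-particle-reducible graph is zero, since $D$ vanishes at the valleys.
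\item The sunset graph is $-48\int_{p_1}\int_{p_2}w^2D(p_1)D(p_2)D(p_3)$.
\end{enumerate}
In the sunset, the region where some $|p_i|_*\ge c_0/T$ contributes $O(1)$. In the remaining region there are three allowed assignments of $e_\pm$ to the internal lines. Replacing $w$ by $3/4$ and $A$ by $\omega_0$ produces a relative error $O(T\max_i|p_i|_*)$, whose integral is $O(1)$. Now use $\int_p|p|^{-2}|p+q|^{-2}=1/(8|q|)$ on $\mathbb R^3$, and the determinant $3J/4$ of the form $\omega_0$. The result is
\begin{equation}
\delta_2-r=96\cdot3\cdot\Big(\frac34\Big)^2\frac{\ln(1/T)}{16\pi^2(3J/4)}+O(1)=\frac{27}{2\pi^2J}\ln\frac1T+O(1)
\end{equation}
in both models. This proves (i).

\subsection{$1\le\Lambda\le\Lambda_0$: Bounds on the Vertices}

\noindent{\bf Lemma 1.} {\it If all $|k_i|_*\le4\Lambda$, then $|\partial^\alpha V_{j,n}|\lesssim\Lambda^{d-|\alpha|}$ for every $\alpha$.}

\smallskip\noindent{\it Proof.} Use induction in the order in which (\ref{flow}) is solved. The bounds on earlier vertices give
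\[
|\partial^\alpha\partial_\Lambda V_{j,n}|\lesssim\Lambda^{d-1-|\alpha|}.
\]
The claim holds at $\Lambda_0$ because $\delta_2=O(\ln\Lambda_0)$. Integration down from $\Lambda_0$ therefore proves it whenever $d-|\alpha|\le-1$.

The only vertices with $d\ge0$ are $(j,n)=(1,4)$, $(1,2)$, and $(2,2)$. The first two satisfy the bound by their explicit formulas and (\ref{Sigma}). For $V_{2,2}$ only $\alpha=0$ remains. At a valley, integrate upward from (\ref{ren}). For $4\Lambda\le c_0/T$, extend the bound to $|k|_*\le4\Lambda$ with the gradient estimate just proved. For larger $\Lambda$, integrate down from $\Lambda_0$. \hfill$\square$

\medskip
To compare two systems, let $\Gamma^{s}_{j,n}(q)$ be the value of $V_{j,n}$ on the waves $e_{s_i}e^{iq_i\cdot y}$, where $s_i=\pm1$ and $\sum q_i=0$. In model AF set it to zero unless $\sum s_i\equiv0\pmod3$.

\medskip\noindent{\bf Lemma 2.} {\it Consider two systems, each of type AF or F, with the same $r$ and with temperatures at most $\tau$. There is $c_1>0$ such that, for $1\le\Lambda\le\Lambda_1=c_1/\tau$ and $|q_i|_*\le4\Lambda$,}
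\begin{equation}
|\Gamma^s_{j,n}-\Gamma'^{\,s}_{j,n}|\lesssim\Lambda^d(\tau\Lambda)^{1/4}.
\label{diff}
\end{equation}

\noindent{\it Proof.} If $c_1$ is small, momentum conservation in model AF separates into $\sum q_i=0$ and $\sum s_i\equiv0\pmod 3$. In model F the unit matrix is $\sum_se_s\otimes e_{-s}$. In both models the $\Gamma$ therefore satisfy (\ref{flow}) with each internal line joining $(s,p)$ to $(-s,-p)$, summed over $s$. The propagator of this line is
\[
\frac{\partial_\Lambda\chi(|p|_*/\Lambda)}{\omega_0(p)}\,[1+O(\tau\Lambda)] .
\]

For $j=1$ the explicit formulas give a difference $O(\Lambda^d\tau\Lambda)$. Suppose that all earlier vertices satisfy (\ref{diff}) with an exponent $\zeta\le1/2$ in place of $1/4$. Subtraction of the two flow equations, together with Lemma 1, gives
\[
|\partial_\Lambda(\Gamma-\Gamma')|\lesssim\Lambda^{d-1}(\tau\Lambda)^\zeta .
\]
If $d\le-1$, integrate down from $\Lambda_1$, bounding the initial difference by Lemma 1. This reproduces the exponent $\zeta$. In particular, the vertices $(2,6)$ and $(2,4)$ have exponent $1/2$.

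It remains to treat the difference $\Delta_\Lambda(q)$ of the vertices $(2,2)$. Put $\Lambda_2=\Lambda(\tau\Lambda)^{-1/3}$. If $\Lambda_2>\Lambda_1$, then $\tau\Lambda$ is bounded below and Lemma 1 suffices. Otherwise, start from $\Delta_1(0)=0$ and integrate up to $\Lambda_2$. At that scale move from $0$ to $q$, using the gradient bound of Lemma 1. Then integrate down to $\Lambda$. This gives
\[
|\Delta_\Lambda(q)|\le C(\ln2\Lambda_2)^C\big[(\tau\Lambda_2)^{1/2}+\Lambda/\Lambda_2\big]\lesssim(\tau\Lambda)^{1/4}.
\]
All later vertices have $d\le-1$. \hfill$\square$

\medskip
From now on $\ell\le\Lambda\le\Lambda_0$, and $\Lambda$ exceeds a large constant. Let ${\cal E}_\Lambda$ be the space of real fields spanned by the modes with $\chi_\Lambda>0$. The small-field threshold is
\begin{equation}
h=h_\Lambda=\Lambda^{19/20}.
\end{equation}
Multiplying each leg of a vertex by $\chi_{2\Lambda}$ does not change $V_\Lambda$ on ${\cal E}_\Lambda$. Do this for every term except the bare quartic term $U_4$, which is already local. Lemma 1 and (a) then show, for $\phi\in{\cal E}_\Lambda$ with $\|\phi\|\le h$, that
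\begin{equation}
\|\nabla V_\Lambda\|\lesssim\|\phi\|^3+\Lambda\|\phi\|,\qquad
\|\nabla V_\Lambda-\nabla U_4\|\lesssim h^3\Lambda^{-1/10},\qquad
|V_\Lambda''[f,f]|\lesssim h^2\|f\|_{L^2}^2 .
\label{force}
\end{equation}

On the same set, Polchinski's equation holds up to a field-independent term and a small remainder:
\begin{equation}
\partial_\Lambda V_\Lambda+\tfrac12{\rm Tr}(\dot C_\Lambda V_\Lambda'')-\tfrac12\langle\nabla V_\Lambda,\dot C_\Lambda\nabla V_\Lambda\rangle={\rm const}(\Lambda)+O(\Lambda^{-\kappa-1}).
\label{pol}
\end{equation}
There are two sources of error. The first consists of products of total order $j>j_*$. Each is $\lesssim\ell^3\Lambda^{d-1}h^n\le\Lambda^{6-(j+1)/10}$. The second is the replacement of loop integrals by sums over torus momenta. By Poisson summation this gains an arbitrary inverse power of $\ell\Lambda$, for the vertices and all their derivatives.

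Finally, $\|u\|\le h_{\Lambda_0}$ implies $|\theta_x|\le CT^{1/20}$. Since $L^3\le CT^{-6}$, Taylor's theorem gives on this set
\begin{equation}
|U(u)-V_{\Lambda_0}(u)|\le CL^3T^{-1+j_*/10}=O(T^\kappa).
\label{taylor}
\end{equation}

\subsection{$\Lambda=\Lambda_0$: Exclusion of Large Angles}

\noindent{\bf Lemma 3.} {\it Except with probability $O(T^\kappa)$, $\max_x|\theta_x|\le CT^{1/16}\ln(1/T)$.}

\smallskip\noindent{\it Proof.} In model F we may first condition on $\max_x|\theta_x|\le T^{-2}$. Indeed, ${\cal H}_F\ge\sum_x(|\theta_x|^4-1)$, while the configurations with all $|\theta_x|\le T$ contribute at least $T^{CL^3}$ to the partition function. Since $L^3\le CT^{-6}$, the excluded event has exponentially small probability.

Take a cube of radius $R=\lfloor T^{-1/4}\rfloor$ and fix the spins outside it. The energy has Lipschitz constant at most $T^{-C}$. Integration over a small neighborhood of a minimizer therefore bounds the conditional partition function below by $T^{CR^3}e^{-\min{\cal H}/T}$. The volume of configuration space is at most $T^{-CR^3}$. Hence, except with probability $T^{R^3}$,
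\begin{equation}
{\cal H}(\theta)\le{\cal H}(\theta')+CTR^3\ln(1/T)
\label{quasi}
\end{equation}
for every allowed $\theta'$ that agrees with $\theta$ outside the cube. By a union bound we may assume (\ref{quasi}) in every cube.

The rest is the hole-filling argument of elliptic regularity theory \cite{gg}. At $\delta=0$ the energy (\ref{H}) equals, up to a constant,
\[
\tfrac14\sum_{\triangle}\Big[\Big(\sum_{x\in\triangle}\sin\theta_x\Big)^2+\Big(\sum_{x\in\triangle}(1-\cos\theta_x)\Big)^2\Big]+J\sum_x[1-\cos(\theta_x-\theta_{x+b_z})].
\]
Write this as $\sum_xE_x$, assigning two triangles and one axial bond to each site. Let $\epsilon_x$ be $\theta_x^4$ plus the squares of the two triangle sums of $\theta$ and of the axial difference. In model F let $E_x$ be the summand of ${\cal H}_F$ at $\delta=0$, and let $\epsilon_x=E_x$. In both cases
\[
\epsilon_x\le C\sum_{|x'-x|_\infty\le1}E_{x'},\qquad 0\le E_x\le C\sum_{|x'-x|_\infty\le1}\epsilon_{x'} .
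\]
For model AF this uses $|\sin\theta-\theta|\le C\theta^2$, together with the fact that an axial difference exceeding $\pi$ requires an angle exceeding $\pi/2$.

Center the cube at the origin and put $f(s)=\sum_{|x|_\infty\le s}\epsilon_x$. Let $t=s+\lambda\le R$ with $\lambda\ge20$. Choose $0\le\eta\le1$ with gradient $O(1/\lambda)$, equal to 0 for $|x|_\infty\le s+5$ and to 1 for $|x|_\infty\ge t-5$. Apply (\ref{quasi}) with $\theta'=\eta\theta$. The gradient of $\eta$ contributes terms of size $\lambda^{-2}|\theta_x|^2\le|\theta_x|^4+\lambda^{-4}$ in the shell. The term proportional to $\delta$ changes by at most $CT[f(t)+R^3]$. Thus
\[
f(s)\le C[f(t)-f(s)]+CTf(t)+CR^3[\lambda^{-4}+T\ln(1/T)].
\]
For small $T$, rearrangement gives
\[
f(s)\le\vartheta f(t)+CR^3[\lambda^{-4}+T\ln(1/T)]
\]
with a fixed $\vartheta<1$. Iterate this $n=\lceil C'\ln(1/T)\rceil$ times with $\lambda=\lfloor R/n\rfloor$. Since $f(R)\le T^{-C}$, a large $C'$ gives $|\theta_0|^4\le f(0)\le CT^{1/4}\ln^4(1/T)$. \hfill$\square$

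\subsection{$\Lambda<\Lambda_0$: Distribution of the Coarse Field}

Let $u$ have the Gibbs distribution, and define the coarse field
\begin{equation}
X_s=\chi_su+B_s,\qquad s\le\Lambda_0 .
\label{bridge}
\end{equation}
Here $B$ is a real centered Gaussian process independent of $u$, with covariance operator $[\min(\chi_s,\chi_t)-\chi_s\chi_t]/A$. Each of its modes is a Brownian bridge in the time $\chi_s(k)$. The modes with $\chi_s=1$ vanish, so $X_s$ and $u$ agree on $|k|_*\le s$.

Equivalently, the law $P$ of the path on $[\Lambda,\Lambda_0]$ is proportional to $e^{-U(X_{\Lambda_0})}P_0$. Under $P_0$ the initial field $\phi=X_\Lambda\in{\cal E}_\Lambda$ has weight $\exp(-\frac12\langle\phi,C_\Lambda^{-1}\phi\rangle)\,d\phi$, which is flat in the zero modes of $A$. The increments are independent and Gaussian with covariance $\dot C_s\,ds$. Put
\[
S_\Lambda(\phi)=\tfrac12\langle\phi,C_\Lambda^{-1}\phi\rangle+V_\Lambda(\phi),\qquad
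{\cal G}_\Lambda=\{\|X_s\|\le h_s\hbox{ for all }s\in[\Lambda,\Lambda_0]\},
\]
and let $\mu_\Lambda(d\phi)=P({\cal G}_\Lambda,\,X_\Lambda\in d\phi)$.

\medskip\noindent{\bf Lemma 4.} {\it There is a number $Z_\Lambda$, independent of $\phi$, such that for $\|\phi\|\le h_\Lambda/2$}
\begin{equation}
\mu_\Lambda(d\phi)=Z_\Lambda^{-1}\exp[-S_\Lambda(\phi)+O(\Lambda^{-\kappa})]\,d\phi .
\label{density}
\end{equation}

\noindent{\it Proof.} Let $P_\phi$ be the law of the solution of
\[
dX_s=-\dot C_s\nabla V_s(X_s)\,ds+dW_s,\qquad X_\Lambda=\phi .
\]
Here $W_s$ is a Gaussian martingale with covariance $C_s-C_\Lambda$, and the drift is switched off once $\|X_s\|$ exceeds $h_s$. On ${\cal G}_\Lambda$, It\^o's formula with (\ref{pol}) and (\ref{taylor}) gives
\[
U(X_{\Lambda_0})=V_\Lambda(\phi)+\int\langle\nabla V_s,dX_s\rangle+\tfrac12\int\langle\nabla V_s,\dot C_s\nabla V_s\rangle\,ds+{\rm const}+O(\Lambda^{-\kappa}).
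\]
The process is finite dimensional and the stopped gradient is bounded. Girsanov's theorem therefore gives
\begin{equation}
dP=Z_\Lambda^{-1}e^{-S_\Lambda(\phi)+O(\Lambda^{-\kappa})}\,d\phi\,dP_\phi\qquad\hbox{on }{\cal G}_\Lambda .
\label{girsanov}
\end{equation}

It remains to show that $P_\phi({\cal G}_\Lambda)=1-O(\Lambda^{-\kappa})$. The variance of $W_s(y)$ is $O(s)$. Applying (c) on dyadic intervals shows that $\|W_s\|\le Cs^{3/5}$ for all $s$, except with probability $O(\Lambda^{-\kappa})$. Assume this bound. As long as
\begin{equation}
\|X_s-W_s\|\le\tfrac34h_\Lambda,
\label{XW}
\end{equation}
one has $\|X_s\|\le\frac34h_\Lambda+Cs^{3/5}<h_s$. By (a) and (\ref{force}), the accumulated drift is then
\[
\lesssim\int_\Lambda^\infty s^{-3}\big[(h_\Lambda+s^{3/5})^3+s(h_\Lambda+s^{3/5})\big]\,ds\lesssim h_\Lambda\Lambda^{-1/10}.
\]
This is less than $h_\Lambda/4$. By continuity, (\ref{XW}) holds up to $\Lambda_0$, and ${\cal G}_\Lambda$ occurs. \hfill$\square$

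\medskip
The next lemma is the nonperturbative step. It shows that a field below the threshold is almost always far below it.

\medskip\noindent{\bf Lemma 5.} {\it $\mu_\Lambda(\Lambda^{189/200}<\|\phi\|\le h/4)=O(\Lambda^{-\kappa})$.}

\smallskip\noindent{\it Proof.} Put $K=\Lambda^{24/25}$, so that $h\ll K\ll\Lambda$. We first show that the classical field equation is nearly satisfied. Its residual is
\begin{equation}
\xi=A\phi+\chi_\Lambda\nabla V_\Lambda(\phi).
\label{xi}
\end{equation}
Let $N=2^iK\le32\Lambda$ with $i\ge0$. Let $g$ be $\pm N^{-5/2}$ times the kernel of $\chi_N$ centered at $y$, in one field component. Then
\[
\|g\|\le CN^{1/2},\qquad\|g\|_{L^2}^2\le CN^{-2},\qquad\langle g,Ag\rangle\le C .
\]
If $\|\phi\|\le h/4$, the shifted field $\phi-\chi_\Lambda g$ has norm at most $h/2$. The Hessian bound in (\ref{force}) gives
\[
S_\Lambda(\phi)-S_\Lambda(\phi-\chi_\Lambda g)\ge\langle\xi,g\rangle-C .
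\]
Using (\ref{density}) before and after the shift, we obtain
\[
\int_{\|\phi\|\le h/4}e^{\langle\xi,g\rangle}\,d\mu_\Lambda\le C\mu_\Lambda(\|\phi\|\le h/2)\le C .
\]
All moments of $N^{-5/2}\chi_N\xi(y)$ on this set are therefore bounded. By (c), outside a set of measure $O(\Lambda^{-\kappa})$,
\begin{equation}
\|\chi_N\xi\|\le N^{5/2}\Lambda^{1/10}\qquad\hbox{for all these }N .
\label{noise}
\end{equation}

Now fix $\phi$ satisfying $\|\phi\|\le h/4$ and (\ref{noise}). The operator $(\chi_{2N}-\chi_N)/A$ has norm $O(N^{-2})$ on bounded functions. Apply it to (\ref{xi}) and sum over the dyadic shells. This gives
\begin{equation}
\|\phi-\chi_K\phi\|+\|\phi-\chi_{8K}\phi\|\lesssim\Lambda^{3/5}+h^3/K^2\lesssim h\Lambda^{-1/50}.
\label{high}
\end{equation}
Let $\Psi_0$ and $\Psi$ be the amplitudes of $\chi_K\phi$ and $\chi_{8K}\phi$. Between neighboring sites $\Psi_0$ changes by $O(TKh)$, and $TK\le C\Lambda^{-1/25}$. The value $w=3/4$, together with (\ref{force}) and (\ref{high}), then gives
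\[
\big\|\nabla V_\Lambda(\phi)-\big(9|\Psi_0|^2\Psi_0e_++w_0\Psi_0^3+{\rm c.c.}\big)\big\|\lesssim h^3\Lambda^{-1/50}.
\]
The term with the constant $w_0$ is present only in model AF, where $e_+^3=1$. Its spectrum is near $k=0$, far from the valleys, so $\chi_{8K}$ annihilates it. The first term has spectrum in $|k|_*\le6K$ and is unchanged by $\chi_{8K}$.

Apply $\chi_{8K}$ to (\ref{xi}) and take amplitudes using (b). Replace $\Psi_0$ by $\Psi$ using (\ref{high}). Replace $A$ by $\omega_0(-i\nabla)$, at a cost $O(TK^3h)=O(h^3\Lambda^{-1/50})$. By (\ref{noise}) the residual contributes only $O(\Lambda^{5/2})$. Hence
\begin{equation}
\big\|\omega_0(-i\nabla)\Psi+9|\Psi|^2\Psi\big\|\lesssim h^3\Lambda^{-1/50}.
\end{equation}
At a maximum of $|\Psi|$ on the continuous torus, ${\rm Re}[\bar\Psi\,\omega_0(-i\nabla)\Psi]\ge0$. It follows that $\|\Psi\|\lesssim h\Lambda^{-1/150}$. With (\ref{high}), this gives $\|\phi\|\le h\Lambda^{-1/200}=\Lambda^{189/200}$ for large $\Lambda$. \hfill$\square$

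\medskip\noindent{\bf Lemma 6.} {\it Except with $P$-probability $O(\Lambda^{-\kappa})$,}
\begin{equation}
\|\chi_su\|+\|X_s\|\le Cs^{189/200}\qquad\hbox{\it for all }s\in[\Lambda,\Lambda_0].
\label{small}
\end{equation}

\noindent{\it Proof.} For $s\in[N/2,N]$ the bridge involves only modes with $N/2\le|k|_*\le2N$. It can be written as $B_s=\tilde W_s-\chi_s\tilde W_{\Lambda_0}$, where $\tilde W$ is a Gaussian martingale in these modes with pointwise variance $O(N)$. By (a) and (c) we may therefore assume that $\|B_s\|\le Cs^{3/5}$ for all $s\ge\Lambda$.

Let $N_i=2^{-i}\Lambda_0$. We show inductively, as long as $N_i\ge\Lambda$, that
\[
\|\chi_{N_i}u\|\le2N_i^{189/200}.
\]
For $i=0$ this follows from Lemma 3, because $15/16<189/200$. Suppose that it holds for all indices below $i$. One has $\chi_{N_0}=1$, and $\chi_s=\chi_s\chi_N$ for $s\le N/2$. Fact (a) and (\ref{bridge}) then give (\ref{small}) for $s\ge\max(N_{i+1},\Lambda)$, with a constant independent of $i$. In particular, ${\cal G}_{N_i}$ occurs and $\|X_{N_i}\|\le h_{N_i}/4$.

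Lemma 5 and the bound on $B$ now give the claim for $i$, after removal of an event of probability $O(N_i^{-\kappa})$. These probabilities sum to $O(\Lambda^{-\kappa})$. The same use of (a) after the last step covers the whole interval $[\Lambda,\Lambda_0]$. \hfill$\square$

\subsection{$\Lambda=T^{-c}$: Universality}

Take two systems as in Lemma 2, with the same $\ell\le\tau^{-c}$. Set $\kappa=1$ and $\Lambda=\tau^{-c}$, where $c$ will be chosen below. In both systems $X_\Lambda$ is described by the same $O(\Lambda^6)$ complex variables: the Fourier coefficients $\hat\Psi(q)$ of its amplitude, with $|q|_*<2\Lambda$. For $|q|_*\le\Lambda$ they equal $\psi(q)$. Consider the set
\[
{\cal B}=\big\{\|\Psi\|\le h/8,\ \ |\hat\Psi(q)|^2\le\Lambda^2\chi(|q|_*/\Lambda)\hbox{ for all }q\big\}.
\]

This set has $\mu_\Lambda$-measure $1-O(\Lambda^{-1})$. The event ${\cal G}_\Lambda$ and the first condition follow from Lemma 6. For the second condition, (\ref{bridge}) expresses $\hat\Psi(q)$ as $\chi\,\psi(q)$ plus a centered Gaussian of variance $O(\chi)$, where $\chi=\chi(|q|_*/\Lambda)$. Moreover, $|\psi(q)|\le C\Lambda^{189/200}$ by (\ref{small}) at $s=2\Lambda$. By Lemma 4, the law of $X_\Lambda$ in each system is therefore within $O(\Lambda^{-1})$, in total variation, of the normalized measure $1_{\cal B}\,e^{-S_\Lambda}d\hat\Psi$.

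The Gaussian part of $S_\Lambda$ is
\[
\ell^3\sum_q\big[\omega_0(q)+O(\tau\Lambda^3)\big]\,|\hat\Psi(q)|^2/\chi(|q|_*/\Lambda).
\]
The interaction is a polynomial of fixed degree whose coefficients are compared in Lemma 2. On ${\cal B}$ the two actions consequently differ by at most $\Lambda^{C_1}\tau^{1/4}$, with a fixed $C_1\ge4$. Choose $c=1/[4(C_1+1)]$, which is at most $1/20$. The two laws then differ by
\begin{equation}
O(\Lambda^{-1}+\Lambda^{C_1}\tau^{1/4})=O(\tau^c).
\label{TV}
\end{equation}
With $T=T'=\tau$, this proves (ii).

For (iii), take $\Lambda=T^{-1/20}$ and let $\kappa$ be arbitrary. Under $P_\phi$, the proof of Lemma 4 gives
\[
u=W+Y,\qquad W=W_{\Lambda_0},\qquad\|W\|\le CT^{-3/5},\qquad\|Y\|\le\Lambda,
\]
except with probability $O(\Lambda^{-\kappa})$. The variable $L^{-3}\sum_xW^2e^{-iQ\cdot x}$ has mean zero. Its variance is at most $C\ell^{-6}\sum_{|k|_*\ge\Lambda}A(k)^{-2}=O(\Lambda^{-1})$. All moments of a quadratic Gaussian polynomial are controlled by its second moment, so this variable is at most 1 in modulus, with the same exceptional probability. Equation (\ref{girsanov}) and Lemmas 4 and 6 transfer these statements to $P$.

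Thus $|\theta_x|\le CT^{2/5}$, and $|\sin\theta_x-\theta_x|\le CT^{6/5}$. Expanding the cosine and using $\sum_xe^{-iQ\cdot x}=0$ gives
\[
|M_P|\le CT^2(1+T^{-3/5}\Lambda+\Lambda^2)+CT^{8/5}\le CT^{4/3}.
\]
This proves (iii).

At fixed $\ell$ and $r$, Eq.~(\ref{TV}) shows that the laws of any finite family of modes form a Cauchy sequence in total variation, with the same limit in both models. Lemma 6 gives $P(|\psi(q)|>C\Lambda)=O(\Lambda^{-\kappa})$ for every $\kappa$ and all sufficiently large $\Lambda\le\Lambda_0$. In model AF one also has $|\psi(q)|\le\pi/T\le C\Lambda_0$. All moments are therefore uniformly bounded, and hence converge. By (iii) and $|M_t|\le1$, the same holds for $M_t(q)/T$. This proves (iv) and completes the proof of the theorem.

\section{Conclusions}

Two results have been obtained for the $1$--$9$ boundary of the model (\ref{H}), for every ferromagnetic interplane coupling. The first is that critical fluctuations do not restore the Potts anisotropy anywhere in the scaling regime considered. By (ii), the phase of $\psi(0)$ is uniformly distributed up to $O(T^c)$, although the Hamiltonian has no continuous symmetry. By (iii), the Potts component is $o(T)$, whereas the transverse component at fixed $LT$ is of order $T$.

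The second is a finite-size scaling law. Let $\langle\cdot\rangle_{r,\ell}$ denote the $O(2)$ $\Phi^4_3$ expectation, with $r=(H-H_c)/T^2$, $\ell=LT$, and $H_c$ given by (\ref{Hc}). The susceptibility $\chi_t=L^3\langle|M_t(0)|^2\rangle/T$ and the Binder ratio satisfy
\begin{equation}
\frac{\chi_t}{L^2}\to\ell\,\langle|\psi(0)|^2\rangle_{r,\ell},\qquad
\frac{\langle|M_t(0)|^4\rangle}{\langle|M_t(0)|^2\rangle^2}\to\frac{\langle|\psi(0)|^4\rangle_{r,\ell}}{\langle|\psi(0)|^2\rangle_{r,\ell}^2}.
\end{equation}
The limiting second moment is positive, because a total-variation limit of laws with densities has a density. The comparison (ii) extends over the diverging range $1\ll LT\le T^{-c}$, where the ferromagnet is expected to show its asymptotic XY exponents.

The values of those exponents are not derived here, and the limit $L\to\infty$ at fixed $T$ is not controlled. Accordingly, $H_c$ denotes the center of the finite-size critical window. The theorem does not cover the temperature $T\simeq1.42$ simulated in Ref.~\cite{pmc}. The Ising transitions proposed there on the $6$--$7$ and $6$--$9$ lines also require further ideas, since Lemmas 3 and 5 fail when the ground states are continuously degenerate.

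\end{document}
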